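\documentclass[oneside,article]{memoir}

\usepackage{amsmath,amssymb}
\usepackage{amsthm,thmtools}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalize,nosort]{cleveref}

\isopage[12]
\setlrmargins{*}{*}{1}
\checkandfixthelayout
\counterwithout{section}{chapter}

\declaretheorem[style=definition,within=section]{definition}
\declaretheorem[style=definition,numberlike=definition]{remark}
\declaretheorem[style=plain,numberlike=definition]{corollary}
\declaretheorem[style=plain,numberlike=definition]{lemma}
\declaretheorem[style=plain,numberlike=definition]{proposition}
\declaretheorem[style=plain,numberlike=definition]{theorem}
\declaretheorem[style=plain,numbered=no,name=Theorem]{theorem*}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\reali}[1]{\lvert #1 \rvert}
\newcommand{\ty}[1]{\mathsf{#1}}

\title{Vanishing of discrete cubical homology is undecidable}
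\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that no algorithm decides whether the discrete cubical homology of a finite graph vanishes in all positive degrees, or whether a finite graph with discrete fundamental group $\Z^2$ has trivial higher discrete homotopy groups.
The proof detects failures of Wang tilings by cubical cocycles of unbounded degree.
We also exhibit a graph on $24$ vertices that is weakly contractible but not contractible.

\smallskip\noindent
2020 Mathematics Subject Classification: 55N35 (primary), 03D35, 05C25, 55U10 (secondary).
\end{abstract}

\section*{Introduction}

The Hurewicz theorem reduces the search for the first non-trivial homotopy group of a simply connected space to linear algebra: one computes homology, degree after degree, until a non-zero group appears.
For a finite complex, the search can stop at the dimension of the complex.
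The cubical Hurewicz theorem of Carranza, Kapulkin, and Tonks \cite{CKT} makes the same search available in discrete homotopy theory \cite{CK24}.
There, a graph $G$ has discrete homotopy groups $A_n(G)$ \cite{BKLW,BBdLL} and discrete cubical homology groups $H_n(G)$ \cite{BCW}, which are the homotopy and homology groups of a cubical set $NG$.
If $G$ is finite, then each $H_n(G)$ is computable.
However, $NG$ is infinite-dimensional as soon as $G$ has an edge, and one would like to know when the computation can stop.

In this paper, we show that there is no way to tell.

\begin{theorem*}[\cref{thm:main,cor:undecidable}]
No algorithm decides, for a finite connected graph $G$, whether $H_n(G) = 0$ for all $n \geq 1$, or whether $H_n(G) = 0$ for all sufficiently large $n$.
No algorithm decides, for a finite connected graph $G$ with $A_1(G) \cong \Z^2$, whether $A_n(G) = 0$ for all $n \geq 2$.
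\end{theorem*}

In particular, the first positive degree in which a graph has non-zero homology is not bounded by any computable function of its size.
Our methods also show that the homotopy and homology groups, even when all of them are known, do not detect contractibility of a finite graph (\cref{thm:whitehead}).

Earlier work on these invariants is mostly in the positive direction.
Barcelo, Greene, Jarrah, and Welker proved that homology vanishes above degree $1$ for graphs without $3$- and $4$-cycles \cite{BGJWb}.
Algorithms for individual homology groups are developed in \cite{KK,EKK}, and graph models of Eilenberg--Mac~Lane spaces are studied in \cite{Wille}.
Carranza and Kapulkin showed that graphs model all homotopy $n$-types, for each fixed $n$ \cite{CK26}.
This transfers classical undecidability results, such as that of simple connectivity, to graphs, but it gives no control above the chosen degree.
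Our theorem is of a different kind.
Acyclicity of finite complexes is decidable, and in each of our reductions the fundamental group is fixed in advance.

We reduce from the domino problem, shown to be undecidable by Berger \cite{Berger}, using two ingredients.
The first, \cref{thm:fibers}, says that a graph map whose fibers are complete graphs is a weak equivalence onto the cubical set of cubes that lift along it.
It is an application of the standard \v{C}ech nerve argument, and it lets us impose the matching rules of a tile set on the cubes of a graph.
The second, \cref{thm:cocycle}, produces in one finite graph cocycles of every large degree that are supported on cubes stretching a long way through the graph.
Counting occurrences of a cube as a face is close in spirit to the monophobicity conditions of \cite{GJ,JB}.
The difficulty here is that a cube of large dimension in a fixed finite graph is far from injective.

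The material is arranged in four sections.
\cref{sec:graphs} collects the background on graphs and their nerves.
\cref{sec:fibers} treats maps with complete fibers and gives the weakly contractible example.
The cocycles are constructed in \cref{sec:spines}, and \cref{sec:main} combines the two ingredients to prove the main theorem.

\section{Graphs and their nerves} \label{sec:graphs}

In this section, we fix notation and recall the facts about nerves of graphs that we need.

A \emph{graph} is a set with a reflexive symmetric relation $\sim$, and a \emph{map} of graphs is a function preserving $\sim$.
An \emph{edge} joins two distinct related vertices, which are then called \emph{adjacent}.
A map \emph{collapses} an edge if it identifies its endpoints.
In the \emph{box product} $G \bx H$, we have $(u,v) \sim (u',v')$ if either $u \sim u'$ and $v = v'$, or $u = u'$ and $v \sim v'$.
We write $C_m$ for the cycle with vertex set $\Z/m$.

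Put $[n] = \{1, \dots, n\}$, so that $[0] = \varnothing$.
The graph $Q^n$ has the subsets of $[n]$ as vertices, two being adjacent when they differ in one element.
We write $x + i$ and $x - i$ for $x \cup \{i\}$ and $x \setminus \{i\}$.
An \emph{$n$-cube} of $G$ is a map $Q^n \to G$, and a \emph{facet} is a face of codimension one.

\begin{definition}
Maps $f, g \colon G \to H$ are \emph{close} if $f(v) \sim g(v)$ for all $v$.
\emph{Homotopy} is the equivalence relation generated by closeness.
A graph is \emph{contractible} if its identity map is homotopic to a constant map.
A \emph{one-step retraction} is a retraction onto a subgraph that is close to the identity.
\end{definition}

For instance, $Q^n$ is contractible, by removing one element at a time.
Homotopy equivalences are preserved by box products.

\begin{definition}
The \emph{nerve} $NG$ is the cubical set, with both connections, whose $n$-cubes are the $n$-cubes of $G$.
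The \emph{discrete cubical homology} $H_*(G)$ is the homology of $NG$, computed with chains modulo degenerate cubes.
Coefficients are in $\Z$ unless indicated.
\end{definition}

A map of cubical sets is a \emph{weak equivalence} if its geometric realization is a homotopy equivalence.
We call a graph $G$ \emph{weakly contractible} if $\reali{NG}$ is contractible.
For a cubical set $Y$, let $EY$ be the simplicial nerve of its category of elements.
We use the following known results.

\begin{theorem} \label{thm:background}
\leavevmode
\begin{enumerate}
\item There are natural isomorphisms $A_n(G,v) \cong \pi_n(\reali{NG}, v)$, and homotopic graph maps induce homotopic maps on $\reali{N(-)}$ \cite{CK24}.
\item The homology of a cubical set, with any coefficients, is naturally that of its geometric realization. (Compare cellular chains with \cite[Cor.~3.10]{BGJWa}.)
\item A cubical map $f$ is a weak equivalence if and only if $Ef$ is a weak homotopy equivalence of simplicial sets \cite{Cis,Mal,DKLS}. \qed
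\end{enumerate}
\end{theorem}

We also need a standard supply of graphs whose nerves are known.

\begin{proposition} \label{prop:npc}
Let $X$ be a finite connected locally $\mathrm{CAT}(0)$ cube complex in which every essential closed edge path has length at least $5$, and let $A$ be its $1$-skeleton.
Then $\reali{NA} \simeq X$, and every essential closed edge path of $X$ has infinite order in $\pi_1 \reali{NA}$.
\end{proposition}

\begin{proof}
Let $\tilde A$ be the $1$-skeleton of the universal cover of $X$.
It is a median graph, and it is the union of its finite convex subgraphs (see \cite{BC}).
In a finite median graph with at least one edge, choose a halfspace that is minimal under inclusion.
Each of its vertices is adjacent to the bounding hyperplane, and crossing this hyperplane is a one-step retraction onto the complementary halfspace.
By induction, finite median graphs are contractible, so $\reali{N \tilde A}$ is contractible.

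Closed walks of length at most $4$ in $A$ lift to closed walks in $\tilde A$.
Hence every cube of $A$ lifts to $\tilde A$, uniquely given the lift of one vertex.
Thus $\reali{N\tilde A} \to \reali{NA}$ is a universal covering with group $\pi_1 X$.
The claims follow, since $X$ is aspherical and $\pi_1 X$ is torsion-free.
\end{proof}

\section{Maps with complete fibers} \label{sec:fibers}

A graph map $\pi \colon P \to S$ has \emph{complete fibers} if $\pi(x) = \pi(y)$ implies $x \sim y$.
The homotopy type of $NP$ then depends only on which cubes of $S$ lift to $P$.

\begin{theorem} \label{thm:fibers}
Let $\pi \colon P \to S$ have complete fibers, and let $Y \subseteq NS$ be the image of $N\pi$.
Then $NP \to Y$ is a weak equivalence.
\end{theorem}

\begin{proof}
Let $P_q$ be the $(q+1)$-fold fiber product of $P$ over $S$.
Its vertices are the tuples $(x_0, \dots, x_q)$ lying in one fiber, and they are related componentwise.
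These graphs form a simplicial object.
The map $(x_0, \dots, x_q) \mapsto (x_0, \dots, x_0)$ is close to the identity, so each diagonal $P \to P_q$ is a homotopy equivalence.

Consider the maps of bisimplicial sets
\[ (ENP)_k \longrightarrow (ENP_q)_k \longrightarrow (EY)_k, \]
where the outer terms are constant in $q$.
For fixed $q$, the first map is a weak equivalence by \cref{thm:background}.
Since $N$ preserves fiber products, for fixed $k$ the middle term is the \v{C}ech nerve of the surjection of sets $(ENP)_k \to (EY)_k$.
So the second map is a weak equivalence for fixed $k$.
Both maps therefore induce weak equivalences on diagonals, and so $ENP \to EY$ is a weak equivalence.
\end{proof}

Our first application is not needed for the main theorem, but it shows the method in a small case.

\begin{theorem} \label{thm:whitehead}
There is a graph with $24$ vertices that is weakly contractible but not contractible.
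\end{theorem}

\begin{proof}
Let $\Theta$ consist of two vertices joined by three disjoint paths of lengths $2$, $3$, and $3$.
It has $7$ vertices, $8$ edges, and no $3$- or $4$-cycles.
Let $D$ be the graph on the $16$ ordered pairs $(v,v')$ of adjacent vertices of $\Theta$, with
\[ (v,v') \sim (w,w') \quad \text{if and only if} \quad v = w, \text{ or } v' = w, \text{ or } w' = v. \]
The first projection $D \to \Theta$ is a map with complete fibers.
Let $W$ be obtained from $\Theta \sqcup D \sqcup \{\infty\}$ by joining each $(v,v') \in D$ to $v$ and to $\infty$.

An \emph{orientation} of a map $f \colon T \to W$ is a lift to $D$ of the restriction $f^{-1}(\Theta) \to \Theta$, where $f^{-1}(\Theta)$ is the induced subgraph.
We claim that if $f$ is close to $g$ and $g$ has an orientation $\lambda'$, then $f$ has an orientation.
For $x$ with $f(x) = v \in \Theta$, put
\[ \lambda(x) = \begin{cases} \lambda'(x) & \text{if } g(x) = v; \\ (v, g(x)) & \text{if } g(x) \in \Theta \text{ and } g(x) \neq v; \\ g(x) & \text{if } g(x) \in D. \end{cases} \]
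Let $x \sim y$, with $f(x) = v$ and $f(y) = w$ distinct vertices of $\Theta$.
We must check that $\lambda(x) \sim \lambda(y)$.
This is clear if $(g(x), g(y)) = (v,w)$, or if $g(x), g(y) \in D$.
If $g(x) \in D$ and $g(y) \in \Theta$, then $g(y) = v$, so $\lambda(y) = (w,v)$ is related to $\lambda(x)$.
The same holds with $x$ and $y$ exchanged.
In the remaining case, $v, g(x), g(y), w$ is a closed walk in $\Theta$, and the absence of short cycles forces $g(x) = w$ or $g(y) = v$.
This proves the claim.

The constant map at $\infty$ has the empty orientation, and $W$ is connected.
Hence every null-homotopic map into $W$ has an orientation.
An orientation of the identity would choose an edge at each vertex of $\Theta$ in such a way that every edge is chosen.
As $8 > 7$, the graph $W$ is not contractible.

Now form $\tilde W$ from $W$ by replacing $\Theta$ with a second copy $D_0$ of $D$.
A vertex of $D_0$ is joined to a vertex of $D$ when their first coordinates agree.
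The evident map $\tilde W \to W$ has complete fibers.
Every cube of $W$ is null-homotopic, so it has an orientation, and this gives a lift to $\tilde W$.
By \cref{thm:fibers}, $N\tilde W \to NW$ is a weak equivalence.
Finally, $\tilde W$ is contractible, by the one-step retractions $\tilde W \to D \cup \{\infty\} \to \{\infty\}$.
\end{proof}

\section{Spines and their cocycles} \label{sec:spines}

We now construct the cocycles.
Fix $m \geq 5$.

\begin{definition}
A \emph{graded graph} is a graph $\Gamma$ with a function $\eta \colon \Gamma \to \Z/m$ that changes by $\pm 1$ along every edge.
We write $u < v$ if $u \sim v$ and $\eta(v) = \eta(u) + 1$.
This relation is not transitive.

A \emph{height function} for a map $f \colon T \to \Gamma$ is a function $h \colon T \to \Z$ such that, for $x \sim y$, we have $h(y) = h(x)$ if $f(x) = f(y)$, and $h(y) = h(x) + 1$ if $f(x) < f(y)$.
\end{definition}

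Since $m \geq 5$, the increments $\pm 1$ add up to zero around any square.
Hence every cube of $\Gamma$ has a height function, unique up to a constant.

\begin{definition}
A path $s_0 < s_1 < \dots < s_n$ in $\Gamma$ is \emph{rigid} if, for all $0 \leq r < n$,
\begin{equation} \label{eq:rigid} \tag{R}
u < s_{r+1}, \quad s_r < v, \quad u < v \qquad \text{imply} \qquad u = s_r \ \text{ or } \ v = s_{r+1}.
\end{equation}
It is a \emph{spine} if moreover there is no $u < s_0$ and no $v > s_n$.
\end{definition}

Fix a spine $s_0 < \dots < s_n$ with $n \geq 1$.
For $1 \leq c \leq r < d \leq n$, put
\[ [r]_c^d = [r] - c + d. \]
In particular, $[r]_c^{r+1} = [r+1] - c$ and $[r]_r^d = [r-1] + d$.

\begin{definition}
A cube $\sigma \colon Q^n \to \Gamma$ is \emph{spinal} if $\sigma([r]) = s_r$ for all $r$.
It is \emph{regular} if moreover $\sigma([r]_c^d) \neq s_r$ for all $c \leq r < d$.
For an $n$-cube $f$, let $\Phi(f) \in \F$ be the parity of the number of automorphisms $\varphi$ of $Q^n$ for which $f\varphi$ is regular.
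\end{definition}

A height function for a spinal cube rises by $n$ from $\varnothing$ to $[n]$.
It is therefore $x \mapsto |x|$ up to a constant, so $\sigma(x) < \sigma(x+i)$ whenever $i \notin x$.
In particular, $\Phi$ vanishes on every cube that collapses an edge.

All these notions have a \emph{mirror symmetry}: negate $\eta$, replace $s_r$ by $s_{n-r}$, and replace $x \subseteq [n]$ by $\{ n+1-i \mid i \notin x \}$.

\begin{lemma} \label{lem:regular}
Let $\sigma$ be spinal.
\begin{enumerate}
\item If $\sigma$ is not regular, there are $c < d$ such that $\sigma([r]_c^d) = s_r$ for every $r$ with $c \leq r < d$.
\item If $\sigma$ is regular, then $\sigma([r]_c^d)$ is not adjacent to $s_{r+1}$ when $d > r+1$, and not adjacent to $s_{r-1}$ when $c < r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c \leq r \leq d-2$, put
\[ z = \sigma([r]_c^d), \quad z' = \sigma([r+1]_c^d), \quad u = \sigma([r+1]-c), \quad v = \sigma([r]+d). \]
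Suppose that $u \neq s_r$ and $v \neq s_{r+1}$.
As $u < s_{r+1}$ and $u < z'$, condition \eqref{eq:rigid} shows that $s_r < z'$ implies $z' = s_{r+1}$.
As $s_r < v$ and $z < v$, it also shows that $z < s_{r+1}$ implies $z = s_r$.
These two implications prove (2).
Since $z < z'$, they also show that $z = s_r$ if and only if $z' = s_{r+1}$.

For (1), choose a failure of regularity with $d - c$ minimal.
Then $u \neq s_r$ and $v \neq s_{r+1}$ for all $r$ as above, so the failure propagates to every $r$.
\end{proof}

\begin{theorem} \label{thm:cocycle}
The cochain $\Phi$ is a cocycle on $N\Gamma$ with coefficients in $\F$.
\end{theorem}

\begin{proof}
Fix $F \colon Q^{n+1} \to \Gamma$.
A \emph{frame} is an isomorphism $\varphi$ of $Q^n$ onto a facet of $Q^{n+1}$ such that $F\varphi$ is regular.
We must show that the number of frames is even, and we do so by pairing them off.

Given a frame $\varphi$, let $\bar\varphi$ be the parallel isomorphism onto the opposite facet.
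Put $\sigma = F\varphi$ and $\mu = F\bar\varphi$.
Say that $x \subseteq [n]$ \emph{rises}, \emph{stays}, or \emph{falls} according as $\mu(x) > \sigma(x)$, $\mu(x) = \sigma(x)$, or $\mu(x) < \sigma(x)$.
Then $\mu(x)$ has height $|x|+1$, $|x|$, or $|x|-1$, respectively.
For adjacent $x$ and $y$, the vertices $\mu(x)$ and $\mu(y)$ are equal if their heights agree, and are related by $<$ otherwise.
We use this constantly.
(Whenever we compare $\mu(x)$ with $s_r$, its height is within $2$ of $r$, so equality forces its height to be $r$.)

Subsets of rising sets rise, and supersets of falling sets fall.
By the definition of a spine, $\varnothing$ does not fall and $[n]$ does not rise.
\cref{lem:regular}(2) gives
\begin{equation} \label{eq:far} \tag{$\ast$}
\mu([r]_c^d) \neq s_{r+1} \ \text{ if } d > r+1, \qquad\qquad \mu([r]_c^d) \neq s_{r-1} \ \text{ if } c < r.
\end{equation}

Call $b \in [n]$ a \emph{drop} if $\mu([b]) = s_{b-1}$.
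A drop $b$ is \emph{complete} if $\mu([r]+b) = s_r$ for all $r < b$.
Otherwise it is \emph{blocked at} the largest $a < b$ with $\mu([a-1]+b) \neq s_{a-1}$.
Thus $\mu([r]+b) = s_r$ for $a \leq r < b$.

The mirror notions are as follows.
Call $c \in [n]$ a \emph{climb} if $\mu([c-1]) = s_c$.
A climb $c$ is \emph{complete} if $\mu([r]-c) = s_r$ for all $r \geq c$.
Otherwise it is \emph{blocked at} the least $d > c$ with $\mu([d]-c) \neq s_d$.

\medskip\noindent\emph{Step 1: anchored sets.}
Call $y = [r]_c^d$ \emph{anchored} if it has a neighbor $z$ with $\mu(z) = s_r$.
We claim:
\begin{enumerate}
\item[(1a)] an anchored set does not stay;
\item[(1b)] if $y$ is anchored, $d = r+1$, and $y$ rises, then $\mu(y) = s_{r+1}$; and if $y$ is anchored, $c = r$, and $y$ falls, then $\mu(y) = s_{r-1}$;
\item[(1c)] if $y = [r]_c^d$ and $y' = [r+1]_c^d$ are both anchored, then both rise or both fall.
\end{enumerate}
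If an anchored $y$ stayed, then $\sigma(y) = \mu(z) = s_r$, contradicting regularity.
The first half of (1b) is \eqref{eq:rigid} with $u = \sigma(y)$ and $v = \mu(y)$, and the second half is its mirror image.
For (1c), it remains to exclude that $y$ rises and $y'$ falls.
In that case $u = \mu(y')$ and $v = \mu(y)$ satisfy the hypotheses of \eqref{eq:rigid}, while $u \neq s_r$ and $v \neq s_{r+1}$ by \eqref{eq:far}.

\medskip\noindent\emph{Step 2: if $d$ is least such that $[d]$ falls, then $d$ is a drop or a climb.}
If $[d-1]$ stays, then $\mu([d]) = \mu([d-1]) = s_{d-1}$.
If $[d-1]$ rises, apply \eqref{eq:rigid} with $u = \mu([d])$ and $v = \mu([d-1])$.

Together with its mirror image, this shows that a frame has a drop or a climb unless $\mu = \sigma$.

\medskip\noindent\emph{Step 3: blocked drops.}
Let $b$ be a drop blocked at $a$. We claim:
\begin{enumerate}
\item[(3a)] $[r]_a^b$ rises for $a \leq r < b$, and $\mu([b]-a) = s_b$;
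\item[(3b)] if $\mu([b-1]-a) = s_{b-1}$, then $a$ is a climb.
\end{enumerate}
Each $[r]_a^b$ is anchored through $[r]+b$.
The first of these sets is $[a-1]+b$, which cannot fall by (1b) and the choice of $a$.
So they all rise.
The last of them is $[b]-a$, and (1b) completes the proof of (3a).

For (3b), we show that $\mu([r]-a) = s_r$ by downward induction from $r = b-1$ to $r = a$.
For $r \leq b-2$, put $u = \mu([r]-a)$ and $v = \mu([r]_a^b)$.
Both sets rise, so $u < v$, and $u < \mu([r+1]-a) = s_{r+1}$, and $s_r = \mu([r]+b) < v$.
As $v \neq s_{r+1}$ by \eqref{eq:far}, we get $u = s_r$.

\medskip\noindent\emph{Step 4: the last drop.}
Let $b$ be the largest drop. We claim:
\begin{enumerate}
\item[(4a)] $\mu([b]+d) \neq s_b$ for all $d > b$;
\item[(4b)] if $b$ is blocked at $a$, then $\mu([r]-a) = s_r$ for all $r \geq b$; in particular, every set not containing $a$ rises.
\end{enumerate}
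Suppose that $\mu([r]+d) = s_r$ for some $b \leq r \leq d-2$.
Supersets of $[b]$ fall, so \eqref{eq:rigid} applies to $u = \mu([r+1])$ and $v = \mu([r+1]+d)$.
As $r+1$ is not a drop, $v = s_{r+1}$.
Thus a failure of (4a) would propagate to $\mu([d]) = s_{d-1}$, which is impossible.

Statement (4b) holds for $r = b$ by (3a).
Suppose that $d > b$ is least with $\mu([d]-a) \neq s_d$.
The sets $[r]_a^d$ with $b \leq r < d$ are anchored through $[r]-a$.
The last of them is $[d]-a$, which cannot rise by (1b).
So they all fall.
Put $u = \mu([b]_a^d)$ and $v = \mu([b]+d)$.
Then $u < v$, and $u < \mu([b]-a) = s_b$, and $s_{b-1} = \mu([b]) < v$.
But $u \neq s_{b-1}$ by \eqref{eq:far}, and $v \neq s_b$ by (4a).
This contradicts \eqref{eq:rigid}.

\medskip\noindent\emph{Step 5: the last drop and the first climb are not both blocked.}
Suppose that the last drop $b$ is blocked at $a$ and the first climb $c$ is blocked at $a'$.
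By (4b) and its mirror image, sets not containing $a$ rise and sets containing $a'$ fall.
Hence $a = a'$, and $c < a < b$.
Now $[a-1]_c^b$ is anchored through $[a-1]-c$ and rises, while $[a]_c^b$ is anchored through $[a]+b$ and falls.
This contradicts (1c).

\medskip
The frames with $\mu = \sigma$ are paired by $\varphi \mapsto \bar\varphi$.
By Steps 2 and 5, the others form a disjoint union $(\mathcal{D} \cup \mathcal{C}) \sqcup \mathcal{R} \sqcup \mathcal{R}'$, where:
\begin{itemize}
\item $\mathcal{D}$ consists of the frames that have a drop and whose last drop is complete;
\item $\mathcal{R}$ consists of the frames that have a drop but no climb, and whose last drop is blocked;
\item $\mathcal{C}$ and $\mathcal{R}'$ are the mirror images of $\mathcal{D}$ and $\mathcal{R}$.
\end{itemize}

\noindent\emph{Step 6: $|\mathcal{D} \cup \mathcal{C}|$ is even.}
Let $\varphi \in \mathcal{D}$ have last drop $b$.
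Define $\varphi'(x) = \varphi(x)$ if $b \in x$, and $\varphi'(x) = \bar\varphi(x+b)$ otherwise.
This is an isomorphism onto a different facet.
The associated cubes are
\[ \sigma'(x) = \begin{cases} \sigma(x) & b \in x \\ \mu(x+b) & b \notin x, \end{cases} \qquad\qquad \mu'(x) = \begin{cases} \sigma(x-b) & b \in x \\ \mu(x) & b \notin x. \end{cases} \]
Since $b$ is complete, $\sigma'$ is spinal.
By \cref{lem:regular}(1), it is regular provided that $\sigma'([d]-c) \neq s_{d-1}$ for all $c < d$.
If $b \in [d]-c$, this holds because $\sigma$ is regular.
If $c = b$, it holds because $d$ is not a drop.
If $d < b$, it holds by \eqref{eq:far} applied to $[d]_c^b$.
So $\varphi'$ is a frame.

The formula for $\mu'$ and the regularity of $\sigma$ show that $b$ is the last drop of $\varphi'$, and that it is complete.
Moreover $\varphi'' = \varphi$.
Hence $|\mathcal{D}|$ is even, and by mirror symmetry so is $|\mathcal{C}|$.

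Suppose that $\varphi \in \mathcal{D} \cap \mathcal{C}$, with first climb $c$.
Then $\{b\}$ falls and $[n]-c$ rises, so $c = b$.
As $\mu'$ agrees with $\mu$ on sets not containing $b$, the first climb of $\varphi'$ is again $b$, and it is complete.
So the involution preserves $\mathcal{D} \cap \mathcal{C}$, and $|\mathcal{D} \cap \mathcal{C}|$ is even too.

\medskip\noindent\emph{Step 7: $|\mathcal{R}| = |\mathcal{R}'|$.}
Let $\varphi \in \mathcal{R}$ have last drop $b$, blocked at $a$.
We first show:
\begin{enumerate}
\item[(7a)] $\mu([b-1]-a) \neq s_{b-1}$;
\item[(7b)] there is no drop $d$ with $a < d < b$;
\item[(7c)] $a$ is a complete drop.
\end{enumerate}
There are no climbs, so (7a) follows from (3b).
If $d$ is a drop with $a < d < b$, then $[d]-a$ is anchored through $[d]$, and it rises by (4b).
So $\mu([d]-a) = s_d$ by (1b).
This anchors $[d+1]-a$, and repeating the argument contradicts (7a).

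For (7c), let $d$ be least such that $[d]$ falls.
Then $a \leq d \leq b$, and $d$ is a drop by Step 2.
Suppose that it is blocked at some $e$.
By (3a), the set $[d-1]-e$ rises, and $u = \mu([d-1]-e)$ satisfies $u < s_d$.
By (3b), $u \neq s_{d-1}$.
Hence $[d-1]$ does not stay.
It therefore rises, and \eqref{eq:rigid} with $v = \mu([d-1])$ makes $d$ a climb, a contradiction.
So $d$ is complete.
Thus $d \neq b$, and $d = a$ by (7b).

Let $\theta$ be the automorphism of $Q^n$ that changes $x \cap \{a,b\}$ according to
\[ \varnothing \mapsto \{a\} \mapsto \{a,b\} \mapsto \{b\} \mapsto \varnothing \]
and leaves the rest of $x$ unchanged.
Put $\varphi' = \bar\varphi\theta$, so that $\sigma' = \mu\theta$ and $\mu' = \sigma\theta$.
The set $\theta([r])$ is $[r]+a$ for $r < a$, is $[r]+b$ for $a \leq r < b$, and is $[r]-a$ for $r \geq b$.
So $\sigma'$ is spinal, by (7c), the definition of $a$, and (4b).

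For each pair $c < d$, the following table gives an $r$ with $\mu(\theta([r]_c^d)) \neq s_r$.
\[
\begin{array}{l|l|l|l}
\text{pair } (c,d) & r & \theta([r]_c^d) & \text{reason} \\ \hline
c \neq a,\ d < b & d-1 & [d]_c^a \text{ if } d < a, \text{ otherwise } [d]_c^b & \eqref{eq:far} \\
c \neq a,\ d = b & \max(a,c) & [r-1]_{\min(a,c)}^b & \eqref{eq:far} \\
c \neq a,\ c < b < d & b-1 & [b]_c^d & \eqref{eq:far} \\
c = b & b & [b]+d & \text{(4a)} \\
c > b & c & [c-1]_a^d & \eqref{eq:far} \\
c = a,\ d < b & d-1 & [d] & \text{(7b)} \\
c = a,\ d = b & b-1 & [b-1]-a & \text{(7a)} \\
c = a,\ d > b & b & [b-1]_a^d & \eqref{eq:far}
\end{array}
\]
By \cref{lem:regular}(1), $\sigma'$ is regular, so $\varphi'$ is a frame.

Since $\mu'([r]) = \sigma(\theta([r]))$ and $\sigma$ is regular, $\varphi'$ has no drops, and its climbs are $a$ and $b$.
We have $\mu'([r]-a) = \sigma([r]) = s_r$ for $a \leq r < b$, whereas $\mu'([b]-a) = \sigma([b-1]-a) \neq s_b$.
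So the first climb $a$ is blocked at $b$, and $\varphi' \in \mathcal{R}'$.
Thus $\varphi'$ determines $a$ and $b$, hence $\theta$, hence $\varphi$.
We obtain an injection $\mathcal{R} \to \mathcal{R}'$, and mirror symmetry gives an injection in the other direction.

Steps 6 and 7 show that the number of frames is even.
\end{proof}

We next show that one finite graph can carry these cocycles in all degrees $n \geq 2$, while still being homotopy equivalent to a cycle.

\begin{proposition} \label{prop:L}
There is a finite graded graph $L$, with an induced subgraph $K$ and, for each $n \geq 2$, a spine of length $n$ with associated cocycle $\Phi_n$, such that:
\begin{enumerate}
\item $L$ retracts onto $K$ by a sequence of one-step retractions;
\item no cube that is spinal for one of these spines meets $K$;
\item for each $n$, there is a spinal cube $\sigma_n$ with $\Phi_n(\sigma_n) = 1$;
\item the spines all start at the same vertex $\alpha$, and none of them ends at a vertex equal or adjacent to $\alpha$.
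\end{enumerate}
\end{proposition}

\begin{proof}
Define a relation $\prec$ on seven \emph{types} $\ty{s}, \ty{q}, \ty{p}, \ty{h}, \ty{g}, \ty{s}', \ty{g}'$ by
\[ \ty{s} \prec \ty{s}, \ty{q}, \ty{p}, \ty{s}'; \qquad \ty{q}, \ty{h} \prec \ty{s}, \ty{h}, \ty{g}, \ty{g}'; \qquad \ty{p}, \ty{g} \prec \ty{q}, \ty{p}, \ty{h}, \ty{g}, \ty{g}'; \qquad \ty{s}', \ty{g}' \prec \ty{s}', \ty{g}'. \]
Let $M$ be the graded graph with vertices $(k, y)$, for $k \in \Z/m$ and $y$ a type, in which $(k,y) < (k+1,z)$ if and only if $y \prec z$.
Let $K$ be the subgraph on the primed types.
There is a one-step retraction $M \to K$ that sends $(k,\ty{s})$ to $(k+1,\ty{s}')$, and $(k,y)$ to $(k+1,\ty{g}')$ for every other unprimed $y$.
The path $(0,\ty{s}) < \dots < (k,\ty{s})$ is rigid, because neither $\ty{q}$ nor $\ty{h}$ precedes any of $\ty{q}, \ty{p}, \ty{s}'$.

Call a $k$-cube $\sigma$ \emph{strict} for a path $s_0 < \dots < s_k$ if $\sigma(x) < \sigma(x+i)$ for all $i \notin x$, and $\sigma(x) = s_{|x|}$ exactly when $x = [|x|]$.
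Our path in $M$ has a strict cube $x \mapsto (|x|, y(x))$, defined as follows.
Let $r = |x|$, and put $y(x) = \ty{s}$ if $x = [r]$.
Otherwise, consider the two conditions $x \supseteq [r-1]$ and $x \subseteq [r+1]$.
Let $y(x)$ be $\ty{q}$ if both hold, $\ty{p}$ if only the first holds, $\ty{h}$ if only the second holds, and $\ty{g}$ if neither holds.
Then $y(x) \prec y(x+i)$.
This is immediate if either type is $\ty{s}$.
In the remaining case, it holds because $x \subseteq [r+1]$ and $x+i \supseteq [r]$ together force $x = [r]$ or $x+i = [r+1]$.

It remains to turn these paths into spines.
For a graded graph $\Gamma$, let $\Gamma^-$ be obtained by adding vertices $(u,i)$, for $u \in \Gamma$ and $i \in \{0,1,2\}$, with $\eta(u,i) = \eta(u) - 1$.
The new edges are
\[ (u,i) < u, \qquad \text{and} \qquad (u,i) < (v, \min(i+1,2)) \ \text{ for } u < v. \]
The map $(u,i) \mapsto u$ is a one-step retraction $\Gamma^- \to \Gamma$.

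If $s_0 < \dots < s_k$ is rigid in $\Gamma$, then $(s_0,0) < s_0 < \dots < s_k$ is rigid in $\Gamma^-$.
Indeed, for an old edge of the path, the vertex $v$ in \eqref{eq:rigid} lies in $\Gamma$, and a new vertex $u < s_{r+1}$ has no neighbor in $\Gamma$ other than $s_{r+1}$.
For the new edge, $v \neq s_0$ forces $v = (w,1)$ for some $w$.
Then $u = (u',0)$ for some $u'$, and $u < s_0$ gives $u' = s_0$.

No vertex lies below $(s_0,0)$, and no new vertex lies above a vertex of $\Gamma$.
A strict cube $\sigma$ for the old path gives a strict cube $Q^1 \bx Q^k \to \Gamma^-$ for the new one, namely
\[ (\varnothing, x) \mapsto (\sigma(x), \min(|x|,2)), \qquad (\{1\}, x) \mapsto \sigma(x). \]

Let $\Gamma^+$ be the mirror construction, and put $L = (M^-)^+$.
The path of length $n-2$ in $M$ becomes a spine of length $n$ in $L$, with a strict cube $\sigma_n$.
A strict cube is regular, and no other reparametrization of it is spinal.
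This proves (3), and (1) and (4) are clear from the construction.
For (2), give each vertex of $L$ the type of its image in $M$.
If $u < v$ and $u$ has primed type, then so does $v$.
But each spine ends at a vertex of type $\ty{s}$.
\end{proof}

\section{The undecidability theorem} \label{sec:main}

We now attach a graph to each tile set and determine its homology in the two cases that can occur.

A \emph{tile set} is a finite non-empty set $\mathcal{T}$ with two binary relations, called horizontal and vertical matching.
A \emph{tiling} of a subset of $\Z^2$ is a function $t$ from it to $\mathcal{T}$ such that, wherever defined, $t(i,j)$ matches $t(i+1,j)$ horizontally and $t(i,j+1)$ vertically.
By compactness, if $\mathcal{T}$ does not tile $\Z^2$, then it does not tile $[0,a] \times [0,b]$ for any sufficiently large $a$ and $b$.

\begin{theorem}[Berger \cite{Berger}] \label{thm:berger}
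From a Turing machine, one can compute a tile set that tiles $\Z^2$ if and only if the machine does not halt. \qed
\end{theorem}

Fix a finite connected locally $\mathrm{CAT}(0)$ cube complex $X$ with $\pi_1 X \neq 1$.
After subdividing, we may assume that every essential closed edge path has length at least $5$.
Let $A$ be the $1$-skeleton of $X$, and choose an essential closed edge path $\ell \colon C_m \to A$.
Let $L$ and $K$ be as in \cref{prop:L} for this value of $m$.
Let $B$ be obtained from $L \sqcup A$ by joining each $v \in K$ to $\ell(\eta(v))$.

\begin{lemma} \label{lem:B}
\leavevmode
\begin{enumerate}
\item $\reali{N(B \bx B)} \simeq X \times X$.
\item For every cube $f$ of $B$, the restriction $f^{-1}(L) \to L$ has a height function.
\item Each $\Phi_n$, extended by zero to the cubes not contained in $L$, is a cocycle on $NB$.
\end{enumerate}
\end{lemma}

\begin{proof}
The one-step retractions from $L$ to $K$ fix $K$, so they extend by the identity on $A$.
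A further one-step retraction sends $v \in K$ to $\ell(\eta(v))$.
So $B$ is homotopy equivalent to $A$, and $B \bx B$ to $A \bx A$.
Now (1) follows from \cref{prop:npc} applied to $X \times X$.

Let $\rho \colon L \to K$ be the composite retraction.
The inclusion $L \to B$ is homotopic to $\ell\eta\rho$, and hence to $\ell\eta$, where we regard $\eta$ as a graph map $L \to C_m$.
Consider a closed walk in $f^{-1}(L)$ whose increments add up to $wm$.
Its image in $\reali{NB}$ is freely homotopic to $\ell^w$.
It is also null-homotopic, since it comes from a cube.
As $\ell$ has infinite order, $w = 0$.
This proves (2).

For (3), suppose that an $(n+1)$-cube has a facet on which $\Phi_n$ is non-zero.
That facet lies in $L \setminus K$, so the whole cube lies in $L$, and \cref{thm:cocycle} applies.
\end{proof}

Put $S = B \bx B$.
An edge of $S$ is \emph{horizontal} if it changes the first coordinate, and \emph{vertical} otherwise.
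We call $(\alpha, \alpha)$ the \emph{bottom corner}.
A \emph{top corner} is a pair $(\omega, \omega')$ in which both entries are last vertices of spines from \cref{prop:L}.

For $a, b \geq 2$, let $\Psi_{a,b}$ be the cup product of the pullbacks of $\Phi_a$ and $\Phi_b$ along the two projections of $S$.
Explicitly, let $F = (F_1,F_2)$ be an $(a+b)$-cube of $S$.
For $w, I \subseteq [a+b]$, write $\langle w; I \rangle$ for the face through $w$ with set of directions $I$, and put
\[ \Psi^w(F) = \sum_{|I| = a} \Phi_a\big(F_1|_{\langle w; I \rangle}\big) \, \Phi_b\big(F_2|_{\langle w \triangle I; I^c \rangle}\big), \]
where $\triangle$ denotes symmetric difference and $I^c$ is the complement of $I$.
Then $\Psi_{a,b} = \Psi^\varnothing$ is a cocycle, and $\Psi_{a,b}(\sigma_a \bx \sigma_b) = 1$.

\begin{proposition} \label{prop:grid}
Suppose that $\Psi_{a,b}(F) \neq 0$.
Then $F$ lies in $L \bx L$, collapses no edge, and meets both the bottom corner and a top corner.
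Moreover, the cube has vertices $x_{i,j}$, for $(i,j) \in [0,a] \times [0,b]$, such that $x_{i,j} \sim x_{i+1,j}$ with $F_1(x_{i,j}) < F_1(x_{i+1,j})$, and $x_{i,j} \sim x_{i,j+1}$ with $F_2(x_{i,j}) < F_2(x_{i,j+1})$.
\end{proposition}

\begin{proof}
We first show that $\Psi^w(F)$ does not depend on $w$.
Let $C$ be the cellular chain complex of $[0,1]^{a+b}$ over $\F$.
It is a tensor power of the complex of an interval, with cells $0$, $1$, and $e$.
The interval has two diagonals, which send each vertex $v$ to $v \otimes v$ and satisfy
\[ \Delta^0(e) = e \otimes 1 + 0 \otimes e, \qquad \Delta^1(e) = e \otimes 0 + 1 \otimes e. \]
They are chain homotopic by $e \mapsto e \otimes e$.

Let $\Delta^w \colon C \to C \otimes C$ use $\Delta^1$ in the coordinates belonging to $w$, and $\Delta^0$ in the others.
Let $\lambda = F_1^*\Phi_a \otimes F_2^*\Phi_b$.
Then $\Psi^w(F)$ is the value of $\lambda\Delta^w$ on the top cell.
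For $i \notin w$, we have $\Delta^w + \Delta^{w+i} = \partial H + H \partial$, where every term of $H$ is a pair of faces sharing an edge in direction $i$.
Now $\lambda\partial = 0$, because $\Phi_a$ and $\Phi_b$ are cocycles.
Also $\lambda H = 0$, because $\Phi_a$ and $\Phi_b$ vanish on cubes that collapse an edge, and every edge is collapsed by $F_1$ or by $F_2$.
So $\Psi^w(F) = 1$ for all $w$.

Apply this to a vertex $w$ and to its antipode.
We find an $a$-dimensional face through $w$ on which $\Phi_a(F_1) \neq 0$, and a $b$-dimensional face through $w$ on which $\Phi_b(F_2) \neq 0$.
All edges of the first face are horizontal, and all edges of the second are vertical.
So their directions are complementary, $F_2$ is constant on the first, and $F_1$ is constant on the second.
It follows that $F$ lies in $L \bx L$ and collapses no edge.

Moving within a horizontal face and then within a vertical face, we reach a vertex mapped to $(\alpha,\alpha)$.
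After reflecting the cube, we may assume that this vertex is $\varnothing$.
Let $I$ and $J$ be the horizontal and vertical directions there.
Let $h_1$ and $h_2$ be the height functions of $F_1$ and $F_2$ that vanish at $\varnothing$.

In a spinal cube, only the initial vertex is mapped to $\alpha$, since no vertex lies below $\alpha$.
Hence $h_1(x) = |x|$ for $x \subseteq I$, and $h_2(x) = |x|$ for $x \subseteq J$.
The vertical face through the vertex $I$ has directions $J$, and $F_2(I) = \alpha$.
So $F(I \cup J)$ is a top corner, and $(h_1,h_2)(I \cup J) = (a,b)$.

Each edge changes exactly one of $h_1$ and $h_2$, and changes it by $\pm 1$.
Since $h_1 + h_2$ reaches $a+b$, it equals $|x|$, and both functions are monotone.
Thus $h_1(x) \geq |x \cap I|$ and $h_2(x) \geq |x \cap J|$, and both inequalities must be equalities.
Take $x_{i,j}$ to consist of the first $i$ elements of $I$ and the first $j$ elements of $J$.
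\end{proof}

We can now define the graphs used in the reduction.

\begin{definition}
Let $\mathcal{T}$ be a tile set.
The vertices of $G_{\mathcal{T}}$ are the pairs $(x, t)$ with $x \in S$ and \emph{label} $t \in \mathcal{T} \sqcup \{\beta, \tau\}$.
The label $\beta$ is not allowed at the bottom corner, and the label $\tau$ is not allowed at the top corners.

All vertices with the same first entry are related.
For distinct $x$ and $x'$, we have $(x,t) \sim (x',t')$ if and only if $x \sim x'$ and one of the following holds:
\begin{itemize}
\item $x$ or $x'$ lies outside $L \bx L$;
\item $t = t' \in \{\beta, \tau\}$;
\item $x$ and $x'$ lie in $L \bx L$, the labels $t$ and $t'$ are tiles, and the label of the lower endpoint matches that of the upper endpoint, horizontally or vertically according to the kind of edge.
\end{itemize}
\end{definition}

The graph $G_{\mathcal{T}}$ is finite and computable from $\mathcal{T}$, and the projection $G_{\mathcal{T}} \to S$ has complete fibers.

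\begin{theorem} \label{thm:main}
For every tile set $\mathcal{T}$, the graph $G_{\mathcal{T}}$ is connected and $A_1(G_{\mathcal{T}}) \cong \pi_1 X \times \pi_1 X$.
\begin{enumerate}
\item If $\mathcal{T}$ tiles $\Z^2$, then $\reali{NG_{\mathcal{T}}} \simeq X \times X$.
\item Otherwise, $H_n(G_{\mathcal{T}}; \F) \neq 0$ for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y \subseteq NS$ consist of the cubes that lift to $G_{\mathcal{T}}$.
By \cref{thm:fibers}, we may replace $NG_{\mathcal{T}}$ with $Y$.

A cube that misses the bottom corner lifts with constant label $\beta$.
A cube that misses all top corners lifts with constant label $\tau$.
By \cref{prop:L}(4), the top corners are at distance at least $4$ from the bottom corner.
So $Y$ contains all cubes of dimension at most $3$.
The first assertion now follows from \cref{lem:B}(1).

Suppose that $t$ is a tiling of $\Z^2$, and let $F = (F_1,F_2)$ be any cube of $S$.
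By \cref{lem:B}(2), there are height functions $h_1$ on $F_1^{-1}(L)$ and $h_2$ on $F_2^{-1}(L)$.
Label each vertex $x \in F^{-1}(L \bx L)$ by $t(h_1(x), h_2(x))$, and label the other vertices by arbitrary tiles.
This is a lift of $F$.
Hence $Y = NS$, which proves (1).

Suppose that $\mathcal{T}$ does not tile $\Z^2$, and let $a, b \geq 2$ be so large that it does not tile $[0,a] \times [0,b]$.
We claim that $\Psi_{a,b}$ vanishes on $Y$.
If not, some cube $F$ as in \cref{prop:grid} has a lift.
As $F$ lies in $L \bx L$ and collapses no edge, the labels of the lift are all $\beta$, or all $\tau$, or all tiles.
The first two cases are excluded, since $F$ meets both kinds of corner.
In the third case, the labels at the vertices $x_{i,j}$ tile $[0,a] \times [0,b]$.
This contradiction proves the claim.

The cube $\sigma_a \bx \sigma_b$ meets the bottom corner only at its initial vertex, and a top corner only at its final vertex.
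Each facet misses one of these two vertices, and therefore lies in $Y$.
So $\sigma_a \bx \sigma_b$ is a cycle of the pair $(NS, Y)$ on which the relative cocycle $\Psi_{a,b}$ takes the value $1$.
Hence $H_{a+b}(NS, Y; \F) \neq 0$.

For $a + b > 2 \dim X$, we have $H_{a+b}(NS; \F) = 0$ by \cref{lem:B}(1).
The long exact sequence of the pair then gives $H_{a+b-1}(Y;\F) \neq 0$.
This proves (2).
\end{proof}

\begin{corollary} \label{cor:undecidable}
None of the following properties of a finite connected graph $G$ is decidable:
\begin{enumerate}
\item $H_n(G) = 0$ for all $n \geq 1$;
\item $H_n(G) = 0$ for all sufficiently large $n$;
\item $A_n(G) = 0$ for all $n \geq 2$.
\end{enumerate}
Properties (2) and (3) remain undecidable among graphs with $A_1(G) \cong \Z^2$.
\end{corollary}

\begin{proof}
In case (2) of \cref{thm:main}, the integral homology of $G_{\mathcal{T}}$ is non-zero in infinitely many degrees, by the universal coefficient theorem.

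Take $X$ to be a circle.
Then $A_1(G_{\mathcal{T}}) \cong \Z^2$, and $\reali{NG_{\mathcal{T}}}$ is homotopy equivalent to a torus if and only if $\mathcal{T}$ tiles $\Z^2$.
So each of (2) and (3) holds for $G_{\mathcal{T}}$ exactly when $\mathcal{T}$ tiles $\Z^2$, and \cref{thm:berger} applies.

For (1), we use Leary's metric Kan--Thurston theorem \cite[Thm.~A]{Leary}.
It states that every finite connected simplicial complex receives a map from a finite connected locally $\mathrm{CAT}(0)$ cube complex that is an isomorphism on homology and is surjective on fundamental groups.
Apply it to a finite acyclic complex that is not simply connected.
We obtain an acyclic $X$ with $\pi_1 X \neq 1$.
Then $X \times X$ is acyclic, so (1) holds for $G_{\mathcal{T}}$ exactly when $\mathcal{T}$ tiles $\Z^2$.
\end{proof}

\begin{corollary}
There is no computable function $f$ such that every connected graph $G$ on $k$ vertices with $H_n(G) = 0$ for $1 \leq n \leq f(k)$ has $H_n(G) = 0$ for all $n \geq 1$.
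Moreover, one can construct a finite connected graph whose homology vanishes in all positive degrees if and only if $\mathrm{ZFC}$ is consistent.
\end{corollary}

\begin{proof}
Each $H_n(G)$ is computable, so such a function would decide property (1) of \cref{cor:undecidable}.
For the second statement, apply \cref{thm:berger} to a machine that searches for a contradiction in $\mathrm{ZFC}$, and form $G_{\mathcal{T}}$ with $X$ acyclic.
\end{proof}

We end with a case that our argument does not reach.

\begin{remark}
For a simply connected graph, the Hurewicz theorem of \cite{CKT,CK24} shows that vanishing of homology in positive degrees is equivalent to weak contractibility.
We do not know whether this property is decidable for finite simply connected graphs.
Our reduction needs a loop of infinite order in \cref{lem:B}(2), in order to assign coordinates in $\Z^2$ to the vertices of a cube.
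Contractibility of a finite graph is decidable by exhaustive search, but \cref{thm:whitehead} shows that it is a strictly stronger property.
\end{remark}

\end{document}
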